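\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\DeclareMathOperator{\rV}{V}
\DeclareMathOperator{\rK}{K}
\DeclareMathOperator{\rC}{C}
\DeclareMathOperator{\rJ}{J}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Lifting defects via a Bonferroni inequality]{Lifting defects for nonstable K${}_0$-theory via a Bonferroni inequality}
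\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wehrung constructed an exchange ring and a C*-algebra, both of stable rank~$1$ and index of nilpotence~$2$, whose Murray--von Neumann monoids are positive cones of dimension groups that are realized neither by a regular ring nor by a C*-algebra of real rank~$0$. His proof rests on the Condensate Lifting Lemma and gives examples of size~$\aleph_3$.

We give a short direct proof. The examples are explicit algebras of $2\times2$ matrix functions, and the obstruction is an analogue for idempotents of Bonferroni's inequality. The proof lowers the size to the optimal value~$\aleph_2$, which answers a question of Wehrung.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Can an AF C*-algebra be chosen functorially for each dimension group? Wehrung~\cite{W13} showed that it cannot, and the obstruction led him to a theorem about single rings. Denote by~$\rV(R)$ the monoid of Murray--von Neumann classes of idempotent matrices over a ring~$R$. By \cite[Theorems~13.6 and~14.1]{W13}, \emph{one can find both an exchange ring and a C*-algebra~$R$, unital, of stable rank~$1$ and index of nilpotence~$2$, for which~$\rV(R)$ is the positive cone of a dimension group but is realized neither by a regular ring nor by a C*-algebra of real rank~$0$}.

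The proof in~\cite{W13} starts from a cube of monoids that cannot be lifted. It strengthens this fact by means of a reflection between categories of premeasured and measured rings, and then applies the Condensate Lifting Lemma of Gillibert and Wehrung~\cite{GW}, with its theory of larders and lifters. We prove the full statement (Theorem~\ref{T:Main}) without any of these tools, from three elementary ingredients.

\subsection*{The first ingredient,} Proposition~\ref{P:Bonf}, is an inequality. The sizes of three subsets of a finite set~$U$ add up to at most the size of~$U$ plus the sizes of their pairwise intersections. Idempotents in a regular ring, and projections in a C*-algebra of real rank~$0$, obey a similar law for a suitable ``overlap'' of each pair. The proof inverts one $3\times3$ matrix.

\subsection*{The second ingredient,} Lemma~\ref{L:Finite}, concerns an algebra of $2\times2$ matrix functions on a three-dimensional grid with points at infinity. Each coordinate plane carries an idempotent of rank one, and the conditions at infinity force the overlap of two non-parallel planes to have finite support.

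\subsection*{The third ingredient,} Lemma~\ref{L:Free}, is a counting argument. If the sides of the grid have sizes $\aleph_0$, $\aleph_1$, $\aleph_2$, then some point avoids the overlaps of the three planes through it. At that point the inequality reads $1+1+1\leq2$.

\subsection*{The size of the examples}
The examples of~\cite{W13} have size~$\aleph_3$, and \cite[Problem~3]{W13} asks whether~$\aleph_2$ suffices. Our proof shows that it does; we know of no earlier solution. No smaller cardinal is possible (cf. Remark~\ref{R:Opt}).

\medskip
Several of the ideas come from earlier work.
\begin{itemize}
\item For regular rings, non-realizable dimension groups of size~$\aleph_2$ are due to Wehrung~\cite{W98}, and with an order-unit of index two to Wehrung~\cite{W06}. The plan of attaching monoid elements to pairs, and refuting an inequality about triples by infinite combinatorics, is taken from those papers. They rely on the lattice of principal right ideals. Our matrix argument needs no such lattice, and this is why it applies to C*-algebras.

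\item The building blocks of Section~\ref{S:Cube} and their cube of monoids are those of~\cite{W13}; the cube goes back to T\r{u}ma and Wehrung~\cite{TW}. Our function algebra is a concrete instance of the idea of a condensate~\cite{GW}. Wehrung~\cite{W21} later extended the general theory of condensates, with further applications to the range of~$\rV$.

\item Lemma~\ref{L:Free} is the easy half of a characterization of alephs by Sierpi\'nski~\cite{Sier} and Kuratowski~\cite{Kur}. Lemma~\ref{L:Cut} is a standard use of quasi-inverses and of spectral projections.
\end{itemize}

\section{Organization of the paper}\label{S:Org}

Rings are associative and need not have a unit. References to~\cite{W13} follow the numbering of the arXiv version.

\textbf{In Section~\ref{S:Basic}}, we fix the terminology and list the standard facts that we use.

\textbf{In Section~\ref{S:Bonf}}, we prove the inequality.

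\textbf{In Section~\ref{S:Cube}}, we describe the algebras in which our functions take their values.

\textbf{In Section~\ref{S:Main}}, we construct the examples and prove the main theorem.

\textbf{In Section~\ref{S:Diagr}}, which the main theorem does not need, we recover the three statements about functors and diagrams announced in the abstract of~\cite{W13}.

\textbf{In Section~\ref{S:Pbs}}, we indicate what the method leaves open.

\section{Basic notions about monoids, rings, and C*-algebras}\label{S:Basic}

In a commutative monoid, $a\leq b$ means that $b=a+c$ for some~$c$. An element~$u$ has \emph{index~$2$} if $3a\leq u$ forces $a=0$, while $2a\leq u$ for some $a\neq0$. A monoid is \emph{simplicial} if it is isomorphic to some~$(\ZZ^+)^n$, where $\ZZ^+=\set{0,1,2,\dots}$. Every direct limit of simplicial monoids is the positive cone of a dimension group. A monoid homomorphism~$\psi$ is a \emph{pre-V-homomorphism} if, whenever $\psi(u)=\xi+\eta$, one can write $u=a+b$ with $\psi(a)=\xi$ and $\psi(b)=\eta$.

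A ring is \emph{regular} if each element~$x$ satisfies $xyx=x$ for some~$y$. It is an \emph{exchange ring} if for each~$x$ there are an idempotent~$e$ and elements $r,s$ with $e=rx=x+s-sx$ (cf. Ara~\cite{Ara}). It has \emph{index of nilpotence~$2$} if it has nonzero nilpotent elements and all of them have square zero. A unital ring~$R$ has \emph{stable rank~$1$} if $aR+bR=R$ implies that $a+bR$ contains a unit. A C*-algebra has \emph{real rank~$0$} if, after adjoining a unit when there is none, every self-adjoint element is a limit of invertible self-adjoint elements. It is \emph{$\kappa$-separable} if it has a dense subset with at most~$\kappa$ elements.

Idempotent matrices $e,f$ over a ring~$R$ are \emph{equivalent} if $e=xy$ and $f=yx$ for some matrices $x,y$ over~$R$. The classes~$[e]$ form the monoid~$\rV(R)$ under block sum. For idempotent matrices $e,f$ and rectangular matrices $x,y$,
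\begin{equation}\label{Eq:Sub}
e=xfy\quad\Longrightarrow\quad[e]\leq[f]\,,
\end{equation}
because $e=(exf)(fye)$ and $(fye)(exf)$ is an idempotent below~$f$. We shall also use the following facts.

\begin{itemize}
\item[(F1)] The functor~$\rV$ preserves finite products, direct limits, and C*-direct limits. Every $a\leq[f]$ is the class of an idempotent below~$f$. Over a C*-algebra one may work with projections throughout, and homotopic projections are equivalent (cf. Blackadar \cite[Sections~4 and~5]{Bla}).

\item[(F2)] Regularity and real rank~$0$ pass to matrix algebras, to corners, and to direct limits in the respective categories (cf. Kaplansky~\cite{Kap}, Brown and Pedersen~\cite{BP}).

\item[(F3)] A unital C*-algebra whose invertible elements are dense has stable rank~$1$ and real rank at most~$1$ (cf. Rieffel~\cite{Rie} and \cite[Proposition~1.2]{BP}).

\item[(F4)] Let~$R$ be \emph{semiperfect}, that is, let~$1$ be a sum of orthogonal idempotents~$e_k$ with each $e_kRe_k$ local. Then~$R$ is an exchange ring of stable rank~$1$, and the~$[e_k]$ generate~$\rV(R)$ (cf. Nicholson~\cite{Nic}, Lam \cite[Sections~20 and~23--25]{Lam}).
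\end{itemize}

\section{A Bonferroni inequality}\label{S:Bonf}

In this section~$B$ is either a regular ring or a C*-algebra of real rank~$0$. In the second case, ``idempotent'' means ``projection''. Call an element~$z$ \emph{small} if $z=0$ in the first case, and if $\norm{z}<1/6$ in the second.

\begin{lemma}\label{L:Cut}
For all idempotents $p,q\in B$ there is an idempotent $r\in qBq$ such that $[r]\leq[p]$ and $p(q-r)$ is small.
\end{lemma}

\begin{proof}
If~$B$ is regular, choose~$y$ with $(pq)y(pq)=pq$. Then $r:=qypq$ is idempotent, $pr=pq$, and $[r]\leq[p]$ by~\eqref{Eq:Sub}.

If~$B$ has real rank~$0$, so does~$qBq$. Set $\delta:=1/100$ and choose a self-adjoint~$b$, invertible in~$qBq$, such that $\eps:=\norm{qpq-\delta q-b}<\delta$. Thus
\[
b+(\delta-\eps)q\leq qpq\leq b+2\delta q\,.
\]
As~$b$ is invertible, its spectral projection~$r$ for $(0,\infty)$ belongs to~$qBq$. Compressing the first inequality by~$r$ gives $rpr\geq(\delta-\eps)r$. Hence $rpr$ is invertible in~$rBr$, and $[r]\leq[p]$ by~\eqref{Eq:Sub}. Compressing the second by $q-r$ gives $\norm{p(q-r)}^2\leq2\delta<1/36$.
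\end{proof}

\begin{proposition}\label{P:Bonf}
Let $u\in\rV(B)$. To each pair $a,b\leq u$ one can assign an element $c(a,b)\leq a,b$ of~$\rV(B)$ in such a way that
\begin{equation}\label{Eq:Bonf}
a_0+a_1+a_2\leq u+\sum_{i\neq j}c(a_i,a_j)\,,\quad\text{for all }a_0,a_1,a_2\leq u\,.
\end{equation}
\end{proposition}

\begin{proof}
By~(F1) and~(F2), we may pass to a corner of a matrix algebra over~$B$ and assume that~$B$ is unital with $u=[1]$. For each $a\leq u$, fix an idempotent $p_a\in B$ of class~$a$. For each pair $a,b\leq u$, fix an idempotent $r_{a,b}$ given by Lemma~\ref{L:Cut} for $(p_a,p_b)$, and set $c(a,b):=[r_{a,b}]$.

Given $a_0,a_1,a_2$, write $p_i:=p_{a_i}$, $r_{ij}:=r_{a_i,a_j}$, and $p:=\diag(p_0,p_1,p_2)$. Let $h\in p\Mat_3(B)p$ have entries
\[
h_{ii}:=p_i\,,\qquad h_{ij}:=p_ip_j-p_ir_{ij}\quad(i\neq j)\,.
\]
The six off-diagonal entries are small, so $h=p$ in the regular case and $\norm{h-p}<1$ in the C*-case. Either way, $h$ has an inverse~$h'$ in $p\Mat_3(B)p$.

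On the other hand, $h$ is a sum of seven matrices of the form (column)$\,\cdot\,g\,\cdot\,$(row): the matrix $(p_ip_j)_{i,j}$, with $g=1$, and the six matrices with a single entry $-p_ir_{ij}$, with $g=r_{ij}$. Collecting the columns into a matrix~$x$ and the rows into a matrix~$y$, we get
\[
p=h'h=h'x\,\diag(1,r_{01},r_{02},r_{10},r_{12},r_{20},r_{21})\,y\,.
\]
Now~\eqref{Eq:Bonf} follows from~\eqref{Eq:Sub}.
\end{proof}

\section{Three idempotents of rank one}\label{S:Cube}

We treat two cases together.
\begin{itemize}
\item In the \emph{algebraic case}, $K$ is any field and $A:=\Mat_2(K(t))$.
\item In the \emph{analytic case}, $K:=\CC$, $A:=\Mat_2(\rC([0,1],\CC))$, and~$t$ is the coordinate function on $[0,1]$.
\end{itemize}
For $s\in\set{0,1}$, let~$T_s$ be the algebra of all matrices in~$A$ that are defined and diagonal at $t=s$. The substitution $t\mapsto1-t$ shows that $T_0\cong T_1$. The matrices
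\[
e_0:=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
e_1:=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
e_2:=\frac{1}{t^2+(1-t)^2}\begin{pmatrix}t^2&t(1-t)\\t(1-t)&(1-t)^2\end{pmatrix}
\]
are idempotents of rank one. They lie in $T_0\cap T_1$, since $e_2(0)=e_1$ and $e_2(1)=e_0$. We define unital subalgebras~$A_S$ of~$A$, increasing with $S\subseteq\set{0,1,2}$, by
\begin{gather*}
A_\varnothing:=K1\,,\qquad A_{\set{i}}:=Ke_i+K(1-e_i)\,,\\
A_{\set{0,1}}=A_{\set{0,2}}:=T_0\,,\qquad A_{\set{1,2}}:=T_1\,,\qquad A_{\set{0,1,2}}:=A\,.
\end{gather*}

\begin{lemma}\label{L:Cube}
Each monoid $\rV(A_S)$ is simplicial, as follows:
\[
\begin{array}{c|c|c}
S&\text{basis}&\text{class of the unit}\\ \hline
\varnothing&[1]&[1]\\
\set{i}&[e_i],\ [1-e_i]&[e_i]+[1-e_i]\\
\set{i,j}&[e_i],\ [e_j]&[e_i]+[e_j]\\
\set{0,1,2}&[e_0]=[e_1]=[e_2]&2[e_0]
\end{array}
\]
In the algebraic case, $A_S$ is an exchange ring of stable rank~$1$. In the analytic case, $A_S$ is a C*-algebra whose invertible elements are dense.
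\end{lemma}

\begin{proof}
Only~$T_s$ and~$A$ need attention. If $A_{\set{i,j}}=T_s$, then $\set{e_i(s),e_j(s)}=\set{e_0,e_1}$. So the table will follow once we know that evaluation at~$s$ and the rank induce isomorphisms $\rV(T_s)\to\rV(K\times K)$ and $\rV(A)\to\ZZ^+$, respectively. As $[e_0]=[e_1]$ in~$\rV(A)$, it suffices to show that~$[e_0]$ and~$[e_1]$ generate both $\rV(T_s)$ and~$\rV(A)$.

In the algebraic case, the corners of~$T_s$ and of~$A$ at~$e_0$ and~$e_1$ are local rings, so~(F4) gives all our claims.

In the analytic case, a projection~$p$ over~$T_s$ or~$A$ is homotopic to the constant projection~$p(s)$ through $t\mapsto p(s+\lambda(t-s))$, $0\leq\lambda\leq1$. Hence~$[e_0]$ and~$[e_1]$ generate. Next, the invertible functions are dense in $\rC([0,1],\CC)$. Given $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in~$T_s$ or~$A$, perturb~$a$ to make it invertible, then perturb~$d$ to make $d-bc/a$ invertible. The resulting matrix is an invertible element of the same algebra.
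\end{proof}

\section{An exchange ring and a C*-algebra of size $\aleph_2$}\label{S:Main}

Fix a cardinal $\kappa\geq\aleph_2$, disjoint sets $\Omega_0$, $\Omega_1$, $\Omega_2$ of cardinalities $\aleph_0$, $\aleph_1$, $\kappa$, and a further symbol~$\infty$. Set
\[
\Omega:=\prod_{i<3}\Omega_i\,,\qquad X:=\prod_{i<3}(\Omega_i\cup\set{\infty})\,,\qquad
S(x):=\setm{i}{x_i\neq\infty}\quad(x\in X)\,.
\]
A \emph{box} is a set $F=\prod_{i<3}(F_i\cup\set{\infty})$ with each $F_i\subseteq\Omega_i$ finite. Let $\rho_F\colon X\to F$ replace each coordinate $x_i\notin F_i$ by~$\infty$, and set
\[
R_F:=\setm{f\colon X\to A}{f=f\circ\rho_F\text{ and }f(x)\in A_{S(x)}\text{ for all }x\in X}\,.
\]
Since $S(\rho_F(x))\subseteq S(x)$, restriction to~$F$ is an isomorphism
\begin{equation}\label{Eq:Prod}
R_F\cong\prod_{x\in F}A_{S(x)}\,.
\end{equation}
The algebras~$R_F$ increase with~$F$. We let~$R$ be their union in the algebraic case, and the uniform closure of their union in the analytic case. In both cases $\rV(R)=\varinjlim_F\rV(R_F)$, by~(F1).

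Evaluation at $x\in X$ sends $\xi\in\rV(R)$ to an element $\xi(x)\in\rV(A_{S(x)})$. We set $\supp\xi:=\setm{x\in X}{\xi(x)\neq0}$. For $\alpha\in\Omega_i$, define an idempotent $f_\alpha\in R$ by
\[
f_\alpha(x):=\begin{cases}e_i&\text{if }x_i=\alpha\,,\\0&\text{otherwise}\,.\end{cases}
\]

\begin{lemma}\label{L:Finite}
Let $\alpha\in\Omega_i$ and $\beta\in\Omega_j$ with $i\neq j$. If $\xi\leq[f_\alpha],[f_\beta]$ in~$\rV(R)$, then $\supp\xi$ is a finite subset of~$\Omega$.
\end{lemma}

\begin{proof}
Let $x\in\supp\xi$. Then $f_\alpha(x)$ and $f_\beta(x)$ are nonzero, so $x_i=\alpha$ and $x_j=\beta$. By Lemma~\ref{L:Cube}, $[e_i]$ and~$[e_j]$ have no nonzero common lower bound in $\rV(A_{\set{i,j}})$. Thus $S(x)\neq\set{i,j}$, and so $x\in\Omega$.

Now write $\xi=[g]$, with~$g$ an idempotent matrix over some~$R_F$. We have just seen that~$g$ vanishes outside~$\Omega$. If $x\notin F$, then $\rho_F(x)\notin\Omega$, whence $g(x)=g(\rho_F(x))=0$. Therefore $\supp\xi\subseteq F$.
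\end{proof}

\begin{lemma}\label{L:Free}
Let a finite set $N(\alpha,\beta)\subseteq\Omega$ be given for all $\alpha\in\Omega_i$ and $\beta\in\Omega_j$ with $i<j$. Then some $x\in\Omega$ lies outside $N(x_0,x_1)\cup N(x_0,x_2)\cup N(x_1,x_2)$.
\end{lemma}

\begin{proof}
The sets $N(\alpha,\beta)$, for $(\alpha,\beta)\in\Omega_0\times\Omega_1$, contain at most~$\aleph_1$ points in all; choose $x_2\in\Omega_2$ that is a coordinate of none of them. The sets $N(\alpha,x_2)$, for $\alpha\in\Omega_0$, contain at most~$\aleph_0$ points; choose $x_1\in\Omega_1$ that is a coordinate of none of them. Finally, choose $x_0\in\Omega_0$ that is a coordinate of no point of $N(x_1,x_2)$.
\end{proof}

The case $\kappa=\aleph_3$ of the following result gives \cite[Theorems~13.6 and~14.1]{W13}, where~$T_0$ is called~$C_K$ and~$\mathbb{D}$, respectively. The case $\kappa=\aleph_2$ solves \cite[Problem~3]{W13}.

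\begin{theorem}\label{T:Main}
Let $\kappa\geq\aleph_2$. In the algebraic case, $R$ is a unital exchange $K$-algebra of cardinality $\kappa+\card K$. In the analytic case, $R$ is a $\kappa$-separable unital C*-algebra of real rank~$1$. In both cases, the following statements hold.
\begin{itemize}
\item[(i)] $R$ is the unital direct limit \textup{(}resp., C*-direct limit\textup{)} of a system of~$\kappa$ finite products of copies of~$K$, $T_0$, and~$A$.
\item[(ii)] $R$ has stable rank~$1$ and index of nilpotence~$2$.
\item[(iii)] $\rV(R)$ is the positive cone of a dimension group, and its order-unit~$[1]$ has index~$2$.
\item[(iv)] If~$B$ is a regular ring or a C*-algebra of real rank~$0$, then no pre-V-homomorphism $\rV(B)\to\rV(R)$ is surjective. In particular, $\rV(B)\not\cong\rV(R)$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with~(iv). Suppose that $\psi\colon\rV(B)\to\rV(R)$ is a pre-V-homomorphism with $\psi(u)=[1]$ for some~$u$. For each $\alpha\in\Omega_0\cup\Omega_1\cup\Omega_2$ we have $[1]=[f_\alpha]+[1-f_\alpha]$, so there is $a_\alpha\leq u$ with $\psi(a_\alpha)=[f_\alpha]$. Take~$c$ as in Proposition~\ref{P:Bonf}. For $\alpha\in\Omega_i$ and $\beta\in\Omega_j$ with $i<j$, the set
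\[
N(\alpha,\beta):=\supp\psi(c(a_\alpha,a_\beta))\cup\supp\psi(c(a_\beta,a_\alpha))
\]
is a finite subset of~$\Omega$, by Lemma~\ref{L:Finite}. Let $x\in\Omega$ be given by Lemma~\ref{L:Free}. Apply~$\psi$ to the inequality
\[
a_{x_0}+a_{x_1}+a_{x_2}\leq u+\sum_{i\neq j}c(a_{x_i},a_{x_j})
\]
and evaluate at~$x$. The six terms of the sum vanish, leaving $[e_0]+[e_1]+[e_2]\leq[1]$ in $\rV(A)\cong\ZZ^+$. This says that $3\leq2$, a contradiction.

The other assertions are read off from~\eqref{Eq:Prod} and Lemma~\ref{L:Cube}. There are~$\kappa$ boxes, and $A_{\set{i}}\cong K\times K$; this gives~(i) and the size of~$R$. In the algebraic case, the exchange property and stable rank~$1$ pass to finite products and to unital directed unions. In the analytic case, the invertible elements are dense in each~$R_F$, hence in~$R$. So~$R$ has stable rank~$1$ and real rank at most~$1$ by~(F3), and real rank~$0$ is excluded by~(iv).

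Each $\rV(R_F)$ is simplicial and has no nonzero~$\xi$ with $3\xi\leq[1]$. Hence $\rV(R)$ is the positive cone of a dimension group, and has no such~$\xi$ either. Every nilpotent element of~$R$ has square zero, because~$R$ embeds into a product of $2\times2$ matrix rings over a field. Finally, both indices are exactly~$2$, because the functions supported at a given point of~$\Omega$ form a copy of~$A$ in~$R$.
\end{proof}

\begin{remark}\label{R:Opt}
The cardinal~$\aleph_2$ is optimal. For a ring with at most~$\aleph_1$ elements, or an $\aleph_1$-separable C*-algebra, the monoid~$\rV$ has at most~$\aleph_1$ elements. By Goodearl and Handelman \cite[Theorem~1.5]{GH}, the positive cone of a dimension group of that size is realized by a locally matricial algebra, and such algebras are regular.
\end{remark}

\begin{remark}
If other building blocks are allowed in~(i), then the exchange algebra can even be made locally finite-dimensional. Take three distinct lines $L_0,L_1,L_2$ in~$K^2$. Let $A_S\subseteq\Mat_2(K)$ consist of the matrices that preserve~$L_k$ for each $k\notin S$, and let~$e_i$ project onto~$L_{i+1}$ along~$L_{i+2}$ (indices modulo~$3$). Then $A_{\set{i,i+1}}$ is a triangular matrix algebra, on whose invariant line~$e_i$ acts as~$0$ and~$e_{i+1}$ as~$1$. So Lemma~\ref{L:Cube} holds again, and the present section applies unchanged.
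\end{remark}

\section{From objects back to functors and diagrams}\label{S:Diagr}

Theorem~\ref{T:Main} gives \cite[Corollary~10.8]{W13} at once, by the limit argument of \cite[Proposition~7.1]{W13}. A homomorphism is \emph{normalized} if it preserves the chosen order-units.

\begin{corollary}\label{C:Emb}
The functor~$\rV$, on regular rings or on C*-algebras of real rank~$0$, has no right inverse, up to natural equivalence, on the category of simplicial monoids with order-unit and normalized order-embeddings.
\end{corollary}

\begin{proof}
For boxes $F\subseteq G$, the inclusion $R_F\to R_G$ has the left inverse $f\mapsto f\circ\rho_F$, so $\rV(R_F)\to\rV(R_G)$ is a normalized order-embedding. If~$\Gamma$ were a right inverse, then $B:=\varinjlim_F\Gamma(\rV(R_F),[1])$ would be regular (resp., of real rank~$0$), with $\rV(B)\cong\rV(R)$. This contradicts Theorem~\ref{T:Main}.
\end{proof}

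The monoids $\rV(A_S)$ form a cube, isomorphic to the cube~$\vec D$ of \cite[Section~10]{W13}: the classes $[e_0]$, $[e_1]$, $[e_2]$ correspond to $(1,0)$, $(1,0)$, $(0,1)$ at its three atoms. Thus Lemma~\ref{L:Cube} lifts~$\vec D$ both by exchange rings and by C*-algebras of real rank at most~$1$. The two remaining statements already have short proofs in \cite[Sections~6, 9, and~10]{W13}, the second one in a form suggested by Goodearl. We include condensed versions of those arguments for completeness.

\begin{proposition}
\textup{(i)} No commutative cube of semiprimitive exchange rings lifts~$\vec D$ with respect to~$\rV$.

\textup{(ii)} The functor~$\rV$ on exchange rings has no right inverse, up to natural equivalence, on the category of simplicial monoids with order-unit and normalized homomorphisms.
\end{proposition}

\begin{proof}
Let~$B$ be an exchange ring. Then so is $M:=\Mat_n(B)$ (cf. \cite[Theorem~1.4]{Ara}). Let $p,q\in M$ be idempotents whose classes have no nonzero common lower bound. By~\eqref{Eq:Sub}, the left ideal~$Mpq$ contains no nonzero idempotent. Hence each $x\in Mpq$ is quasi-regular, that is, $x+s-sx=0$ for some~$s$. It follows that~$pq$ lies in the Jacobson radical $\rJ(M)=\Mat_n(\rJ(B))$.

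(i) Suppose that $(B_S)$ is a lifting, and identify $\rV(B_S)$ with $\rV(A_S)$. Choose an idempotent matrix~$e$ over~$B_\varnothing$ of class~$[1]$, and below its image over~$B_{\set{i}}$ an idempotent~$p_i$ of class~$[e_i]$. By the first paragraph, the images of~$p_i$ and~$p_j$ over~$B_{\set{i,j}}$ are orthogonal. At the top of the cube we get three orthogonal idempotents of class~$1$ below one of class~$2$, which is impossible.

(ii) Suppose that~$\Gamma$ is a right inverse. Let~$\sigma$ swap the coordinates of $((\ZZ^+)^2,(1,1))$ and let~$\pi$ be the sum map onto $(\ZZ^+,2)$, so that $\pi\sigma=\pi$. Take an idempotent matrix~$p$ of class $(1,0)$. Then $q:=\Gamma(\sigma)(p)$ has class $(0,1)$, so~$pq$ is quasi-regular. Its image $\Gamma(\pi)(pq)=\Gamma(\pi)(p)$ is a quasi-regular idempotent, hence zero, although it has class~$1$.
\end{proof}

\section{Open problems}\label{S:Pbs}

Proposition~\ref{P:Bonf} holds for regular rings and for C*-algebras of real rank~$0$ alike. So it cannot decide whether these two classes realize the same monoids (cf. \cite[Problem~1]{W13}).

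Remark~\ref{R:Opt} concerns dimension groups only, and we do not know what happens without that restriction.

\begin{problem}
Is there an exchange ring~$R$, with at most~$\aleph_1$ elements, such that~$\rV(R)$ is realized by no regular ring (resp., by no C*-algebra of real rank~$0$)?
\end{problem}

A countable example would settle the corresponding realization problem for countable refinement monoids; see Ara, Bosa, Cantier, Pardo, and Vilalta~\cite{ABCPV} for a recent account.

\end{document}
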